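\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short proof of the rate of convergence]
{A short proof of the rate of convergence of a finite difference scheme
for conservation laws with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

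\begin{document}

\begin{abstract}
Koley, Majee and Vallet showed that the semi-discrete Engquist--Osher scheme
for a conservation law with multiplicative L\'evy noise converges to the unique
BV entropy solution, with expected $L^1$ error $\mathcal O(\sqrt{\Delta x})$.
We give a short proof of their theorem, including existence and uniqueness.
The two solutions are compared at the same time by the It\^o product rule, and
the resulting estimate gives all three assertions. We use no doubling of the
time variable, no Young measures and no earlier well-posedness theory.
The error constant is explicit and independent of the noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$ and a stochastic basis $(\Omega,\F,\{\F_t\}_{t\ge0},\mathbb P)$ with a
complete, right-continuous filtration. It carries a real $\{\F_t\}$-Brownian
motion $W$ and an $\{\F_t\}$-Poisson random measure $N$ with intensity
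$m(dz)\,dt$, and we put $\tN(dz,dt)=N(dz,dt)-m(dz)\,dt$. This paper concerns the
numerical approximation of
\begin{equation}\label{eq:spde}
\begin{cases}
du+\partial_x f(u)\,dt=\sigma(u)\,dW(t)
 +\displaystyle\int_{|z|>0}\eta(u;z)\,\tN(dz,dt)
 &\text{in }\Pi_T=(0,T)\times\R,\\
u(0,\cdot)=u_0&\text{in }\R.
\end{cases}
\end{equation}
The hypotheses are listed in Section~\ref{sec:frame}. When $\sigma=\eta=0$, this
is a scalar conservation law, for which well-posedness is part of the classical
theory of Kru\v zkov \cite{Kr}.

\subsection{Stochastic Balance Laws}
For multiplicative Brownian noise, well-posedness was developed by Feng and
Nualart \cite{FN}, Debussche and Vovelle \cite{DV}, Chen, Ding and Karlsen
\cite{CDK}, and Bauzet, Vallet and Wittbold \cite{BVW}. L\'evy noise was treated
by Biswas, Karlsen and Majee \cite{BKaM} and, in the BV setting, by Biswas, Koley
and Majee \cite{BKoM}.

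To state the notion of solution, we introduce the generator of the noise. For
$d=1,2$, $a\in\R^d$ and $H\in C^2(\R^d)$, with $\eta$ acting on each coordinate,
set
\[
\G H(a)=\frac12\sum_{i,k=1}^d\sigma(a_i)\sigma(a_k)\,\partial_{ik}H(a)
+\int_{|z|>0}\Big(H\big(a+\eta(a;z)\big)-H(a)-\eta(a;z)\cdot\nabla H(a)\Big)m(dz).
\]
This is the correction term in the It\^o--L\'evy formula for $d$ processes driven
by the same noise. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\TV$ for
the total variation, and $|w|_{BV}=\|w\|_1+\TV(w)$. Recall that
$\|w\|_p\le|w|_{BV}$ for $1\le p\le\infty$.

\begin{defi}[Convex Entropy Pair]
A convex entropy pair $(\beta,\zeta)$ consists of a convex function
$0\le\beta\in C^2(\R)$ and a primitive $\zeta$ of $\beta'f'$.
\end{defi}

\begin{defi}[Stochastic Entropy Solution]\label{def:sol}
An entropy solution of \eqref{eq:spde} is a predictable $L^2(\R)$-valued process
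$u$ with the following two properties.
\begin{enumerate}[label=(\roman*)]
\item $\sup_{t\le T}\E\big[\one_{\{|u_0|_{BV}\le n\}}\|u(t)\|_2^2\big]<\infty$
for every $n$.
\item For every convex entropy pair and every
$0\le\psi\in C_c^{1,2}([0,\infty)\times\R)$, almost surely
\begin{equation}\label{eq:entropy}
\int_\R\beta(u_0)\psi(0,x)\,dx
+\int_{\Pi_T}\Big(\beta(u)\partial_t\psi+\zeta(u)\partial_x\psi
+\G\beta(u)\,\psi\Big)dx\,dt+\mathcal M_T[\psi]\ge0,
\end{equation}
where
\[
\mathcal M_t[\psi]=\int_0^t\!\int_\R\sigma(u)\beta'(u)\psi\,dx\,dW
+\int_0^t\!\int_{|z|>0}\int_\R
\big(\beta(u+\eta(u;z))-\beta(u)\big)\psi\,dx\,\tN(dz,ds).
\]
\end{enumerate}
Solutions that agree almost everywhere in $\Omega\times\Pi_T$ are identified.
\end{defi}

This is the definition used in \cite{KMV}, apart from the indicator in (i), which
can only enlarge the class of solutions; see Remark~\ref{rem:moment}.

\subsection{Numerical Schemes}
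Without noise, monotone schemes converge \cite{CM}, and Kuznetsov's method
\cite{Ku} gives the rate $\sqrt{\Delta x}$ for BV data. With Brownian noise,
convergence without a rate was proved by Kr\"oker and Rohde \cite{KR}, by Bauzet,
Charrier and Gallou\"et \cite{BCG}, and, through the kinetic formulation, by Dotti
and Vovelle \cite{DoV} and Dotti \cite{Do}. Bauzet, Castel and Charrier
\cite{BCC} derived existence and uniqueness from a finite volume scheme.

The rate $\sqrt{\Delta x}$ for \eqref{eq:spde} is due to Koley, Majee and Vallet
\cite{KMV}. Rates for fractional and degenerate parabolic equations followed in
\cite{KV,BM}. The proof in \cite{KMV} doubles both space and time. This produces
anticipating stochastic terms, from which the covariation of the two solutions is
recovered by means of sup-norm bounds for parameter-dependent stochastic integrals
and a modulus of continuity in time. A separate Young measure argument, together
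with the uniqueness theorems of \cite{BVW,BKaM}, identifies the limit of the
scheme.

\subsection{Scope and Outline of the Paper}
We prove the theorem of \cite{KMV} without these steps. For a fixed $\phi\ge0$,
the entropy inequality says that $\int\beta(u)\phi\,dx$ is an It\^o--L\'evy
process minus a nondecreasing process. If we multiply it by a nonnegative function
of one cell value of the scheme, the nondecreasing part keeps its sign and the
ordinary product rule supplies the covariation. A smoothed version of $|a-b|$ is a
superposition of such products, so only the space variable has to be doubled.
The resulting estimate uses the total variation of the scheme alone. It therefore
applies to an arbitrary entropy solution, which gives both the rate and uniqueness.
It applies equally to the scheme on a second mesh, which gives existence.

The closest earlier argument is that of Debussche and Vovelle
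\cite[Section~3.1 of the revised version]{DV}, who apply the product rule at equal
times to two kinetic solutions with Brownian noise. Lemma~\ref{lem:product} is a
scalar form of their idea that allows jumps and needs no kinetic formulation.
Averaging the Kru\v zkov constant against a mollifier centred at the second
solution comes from \cite{BVW,BKaM,KMV}, and the noise bound \eqref{eq:noise} from
\cite{BKaM,KMV}. The flux is estimated in the manner of Kuznetsov. Obtaining
existence from an $L^1$ Cauchy estimate is also a known device; see for example
\cite{DGG}. The a priori bounds are of the kind found in \cite{CM,KR,KMV}, and we
prove those we need. We quote only textbook stochastic calculus.

Section~\ref{sec:frame} gives the assumptions, the scheme and the theorem.
Section~\ref{sec:apriori} contains the a priori estimates. In
Section~\ref{sec:proof} we prove the comparison estimate and deduce the rate and
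uniqueness. The Appendix deduces existence from the same estimate.

\section{Technical Framework and Statement of the Main Result}\label{sec:frame}

The letter $C$ denotes constants that may vary between occurrences, and
$\sgn 0=0$. The assumptions are those of \cite{KMV}, with redundant conditions
omitted.
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $u_0$ is $\F_0$-measurable and $\E|u_0|_{BV}<\infty$.
\item\label{A2} $f$ has Lipschitz constant at most $L$, where $L>0$, and $f(0)=0$.
\item\label{A3} $\sigma$ is Lipschitz and $\sigma(0)=0$.
\item\label{A4} $\int_{|z|>0}(1\wedge|z|^2)\,m(dz)<\infty$, $\eta(0;z)=0$, and
for some $\lambda^*\in(0,1)$,
\[
|\eta(a;z)-\eta(b;z)|\le\lambda^*|a-b|\,(1\wedge|z|)\qquad(a,b,z\in\R).
\]
\item\label{A5} There is $M>0$ such that $\sigma(a)=\eta(a;z)=0$ whenever $|a|>M$.
\end{enumerate}
In particular, $\sigma$ is bounded and $|\eta(a;z)|\le M(1\wedge|z|)$. Hence, for
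each $g\in C^2(\R)$, the functions $\sigma g'$ and $\G g$ are bounded and
continuous, and $|g(a+\eta(a;z))-g(a)|\le C(1\wedge|z|)$. The stochastic integrals
built from these functions are square-integrable martingales.

\subsection{Finite Difference Scheme}
Write $h=\Delta x$, $x_{j+1/2}=(j+\frac12)h$ and $I_j=[x_{j-1/2},x_{j+1/2})$.
A grid function $v$ is a function with a constant value $v_j$ on each $I_j$. Set
\[
D_\ell^\pm\phi(x)=\pm\frac{\phi(x\pm\ell)-\phi(x)}{\ell}\quad(\ell>0),
\qquad D_0^\pm=\partial_x.
\]
Summation by parts reads $\int\phi\,D_h^\mp w\,dx=-\int w\,D_h^\pm\phi\,dx$.
The Engquist--Osher splitting $f=f^++f^-$ is given by
\[
f^+(a)=\int_0^a\max(f',0)\,dr,\qquad f^-(a)=\int_0^a\min(f',0)\,dr.
\]
Thus $f^+$ is nondecreasing, $f^-$ is nonincreasing, and
\begin{equation}\label{eq:lip}
\sum_\pm|f^\pm(a)-f^\pm(b)|\le L|a-b|.
\end{equation}
With $A_hv=D_h^-f^+(v)+D_h^+f^-(v)$, the scheme is
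\begin{equation}\label{eq:scheme}
dv_j+(A_hv)_j\,dt=\sigma(v_j)\,dW+\int_{|z|>0}\eta(v_j;z)\,\tN(dz,dt),
\qquad j\in\Z.
\end{equation}
This is a stochastic differential equation in $\ell^2(\Z)$ with globally Lipschitz
coefficients vanishing at $0$. By Picard iteration (see \cite{Me}), each
$\F_0$-measurable datum with $\E\|v(0)\|_2^2<\infty$ gives a unique adapted
c\`adl\`ag solution, and $\E\sup_{t\le T}\|v(t)\|_2^2<\infty$. Wherever
predictability is required we use the modification $v(t-)$, with $v(0-)=v(0)$.

The approximate solution $u_h$ is the solution of \eqref{eq:scheme} whose initial
value on $I_j$ is $h^{-1}\int_{I_j}u_0\,dx$. (If $\E\|u_0\|_2^2=\infty$, solve
separately on the events $\Omega_n$ defined below.) Taking cell averages increases
neither the $L^p$ norms nor the total variation, and
\begin{equation}\label{eq:init}
\|u_h(0)-u_0\|_1\le\min\{h\TV(u_0),\,2\|u_0\|_1\}\le\sqrt h\,|u_0|_{BV}.
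\end{equation}

\begin{mainthm}
Assume \ref{A1}--\ref{A5}. Then \eqref{eq:spde} has exactly one entropy solution
$u$. It satisfies
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\E\|u(t)\|_2^2\le C\,\E\|u_0\|_2^2,\qquad
\E|u(t)|_{BV}\le\E|u_0|_{BV}\quad\text{for a.e. }t.
\end{equation}
For every $h=\Delta x>0$ and a.e.\ $t\in(0,T]$,
\begin{equation}\label{eq:rate}
\begin{aligned}
\E\|u_h(t)-u(t)\|_1&\le\E\|u_h(0)-u_0\|_1+3\sqrt{LTh}\;\E\TV(u_0)\\
&\le\big(1+3\sqrt{LT}\big)\,\E|u_0|_{BV}\,\sqrt{\Delta x}.
\end{aligned}
\end{equation}
\end{mainthm}

\begin{rem}\label{rem:moment}
In \cite{KMV}, solutions are required to satisfy
$\sup_t\E\|u(t)\|_2^2<\infty$, which presupposes $\E\|u_0\|_2^2<\infty$. In that
case \eqref{eq:bounds} shows that $u$ is a BV entropy solution in exactly their
sense, and it is unique in their class because that class is contained in ours.
The indicator in Definition~\ref{def:sol} lets us work with the first moment in
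\ref{A1} alone. The bound on the initial error assumed in \cite{KMV} holds
automatically by \eqref{eq:init}; for other initial grid functions see
Remark~\ref{rem:data}.
\end{rem}

We make one reduction. The events $\Omega_n=\{n-1\le|u_0|_{BV}<n\}$, $n\ge1$,
belong to $\F_0$ and partition $\Omega$ up to a null set. Their indicators commute
with stochastic integrals, and $0$ solves both the equation and the scheme. Hence
$u$ is an entropy solution with datum $u_0$ if and only if each $\one_{\Omega_n}u$
is an entropy solution with datum $\one_{\Omega_n}u_0$. The same holds for the
scheme. The estimates \eqref{eq:bounds} and \eqref{eq:rate}, whose constants will
not depend on $n$, can be summed over $n$. So from now on we assume that
\begin{equation}\label{eq:reduction}
|u_0|_{BV}\le n\quad\text{a.s., for some deterministic }n.
\end{equation}
Condition (i) then reads $\sup_{t\le T}\E\|u(t)\|_2^2<\infty$.

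\section{A Priori Estimates}\label{sec:apriori}

\subsection{Uniform Moment Estimates}
The following terminology lets us treat the scheme and the equation together.
Given a convex entropy $\beta$, let $\zeta^\pm$ be any primitives of
$\beta'(f^\pm)'$.

\begin{defi}[$\ell$-Solution]
Let $\ell\ge0$ and $u^0\in L^2(\Omega,\F_0;L^2(\R))$. An $\ell$-solution with
datum $u^0$ is a predictable $L^2(\R)$-valued process $u$ with
$\sup_{t\le T}\E\|u(t)\|_2^2<\infty$ such that, for all $\beta$ and $\psi$ as in
\eqref{eq:entropy}, almost surely
\begin{equation}\label{eq:lsol}
\int_\R\beta(u^0)\psi(0,x)\,dx
+\int_{\Pi_T}\Big(\beta(u)\partial_t\psi+\sum_\pm\zeta^\pm(u)D_\ell^\pm\psi
+\G\beta(u)\,\psi\Big)dx\,dt+\mathcal M_T[\psi]\ge0.
\end{equation}
\end{defi}

The choice of primitives is immaterial, since $\int D_\ell^\pm\psi\,dx=0$.
Entropy solutions are precisely the $0$-solutions with datum $u_0$.

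\begin{lem}\label{lem:entropy}
The process $u_h$ is an $h$-solution with datum $u_h(0)$. Moreover, almost surely
$|u_h|\le\bar M:=\max\{2M,n\}$, and
$\sup_{t\le T}\E\|u_h(t)\|_2^2\le C\,\E\|u_0\|_2^2$ with $C$ independent of $h$
and $n$.
\end{lem}

\begin{proof}
Let $v=u_h$. Since $\beta'$ is nondecreasing,
\begin{multline*}
h\Big(\beta'(v)A_hv-\sum_\pm D_h^\mp\zeta^\pm(v)\Big)_j\\
=\int_{v_{j-1}}^{v_j}\big(\beta'(v_j)-\beta'(r)\big)(f^+)'(r)\,dr
+\int_{v_j}^{v_{j+1}}\big(\beta'(v_j)-\beta'(r)\big)(f^-)'(r)\,dr\ge0.
\end{multline*}
The It\^o--L\'evy formula therefore gives, on each cell,
\begin{multline}\label{eq:cell}
d\beta(v)+\sum_\pm D_h^\mp\zeta^\pm(v)\,dt\\
\le\G\beta(v)\,dt+\sigma(v)\beta'(v)\,dW
+\int_{|z|>0}\big(\beta(v+\eta(v;z))-\beta(v)\big)\tN(dz,dt).
\end{multline}
Multiply by $\int_{I_j}\psi(t,x)\,dx$, integrate by parts in $t$, sum by parts in
space, and discard the nonnegative term at $t=T$. This gives \eqref{eq:lsol} with
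$\ell=h$.

Now suppose that $\beta''$ is bounded and $\beta(0)=\beta'(0)=\zeta^\pm(0)=0$.
Then $\beta(r)$, $\zeta^\pm(r)$ and $\G\beta(r)$ are bounded in absolute value by
$Cr^2$. We may thus take expectations in \eqref{eq:cell} and sum over all cells.
The flux terms cancel, and
\[
\E\int_\R\beta(v(t))\,dx\le\E\int_\R\beta(v(0))\,dx
+\E\int_0^t\!\int_\R\G\beta(v)\,dx\,ds.
\]
For $\beta(r)=r^2$, Gronwall's lemma gives the $L^2$ bound. Next take such a
$\beta$ whose zero set is $[-\bar M,\bar M]$. Then $\G\beta=0$ by \ref{A5} and
$|\eta|\le M$, so the right side vanishes. Thus $|v(t)|\le\bar M$ a.s.\ for each
$t$, and right-continuity gives this for all $t$ at once.
\end{proof}

\subsection{Spatial Bounded Variation}
We record two pointwise inequalities, which are used both here and in
Section~\ref{sec:proof}. The first concerns the flux. Put
\[
q^\pm(a,b)=\sgn(a-b)\big(f^\pm(a)-f^\pm(b)\big)=\pm|f^\pm(a)-f^\pm(b)|.
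\]
For any grid functions $v,w$,
\begin{equation}\label{eq:kato}
\sgn(v-w)\,(A_hv-A_hw)\ge\sum_\pm D_h^\mp q^\pm(v,w).
\end{equation}
Indeed, on $I_j$ the terms with index $j$ on the two sides agree, and those with
index $j\pm1$ are compared using $|\sgn|\le1$.

The second concerns the noise. Let $J$ be a smooth even probability density
supported in $[-1,1]$, and set
\[
J_\eps=\eps^{-1}J(\cdot/\eps),\qquad\gamma_\eps=|\cdot|*J_\eps,\qquad
\beta_\eps=\gamma_\eps*J_\eps,\qquad B_\eps(a,b)=\beta_\eps(a-b).
\]
Both $\gamma_\eps$ and $\beta_\eps$ are smooth, even, nonnegative, convex and
$1$-Lipschitz. As $\eps\to0$, $\beta_\eps\to|\cdot|$ uniformly and
$\beta_\eps'\to\sgn$ pointwise. Since $\beta_\eps''=2J_\eps*J_\eps$, we have
$r^2\beta_\eps''(r)\le C\eps$. Write $r=a-b$ and $e=\eta(a;z)-\eta(b;z)$. For
$\tau\in[0,1]$, assumption \ref{A4} gives $|r+\tau e|\ge(1-\lambda^*)|r|$, and
hence $|e|\le C(1\wedge|z|)\,|r+\tau e|$. By Taylor's formula,
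\begin{equation}\label{eq:noise}
\G B_\eps(a,b)=\frac12\big(\sigma(a)-\sigma(b)\big)^2\beta_\eps''(r)
+\int_{|z|>0}\int_0^1(1-\tau)\,e^2\beta_\eps''(r+\tau e)\,d\tau\,m(dz)\le C\eps.
\end{equation}

\begin{lem}\label{lem:bv}
Any two solutions $v,w$ of \eqref{eq:scheme} with square-integrable data satisfy
\[
\E\|v(t)-w(t)\|_1\le\E\|v(0)-w(0)\|_1.
\]
In particular, $\E\|u_h(t)\|_1\le\E\|u_0\|_1$ and $\E\TV(u_h(t))\le\E\TV(u_0)$
for all $t$.
\end{lem}

\begin{proof}
Apply the It\^o--L\'evy formula to $B_\eps(v_j,w_j)$, take expectations and let
$\eps\to0$. By \eqref{eq:noise} and \eqref{eq:kato},
\[
\E|v_j(t)-w_j(t)|\le\E|v_j(0)-w_j(0)|
-\sum_\pm\E\int_0^t\big(D_h^\mp q^\pm(v,w)\big)_j\,ds.
\]
Sum over $|j|\le R$. The last term telescopes. Its boundary terms tend to $0$ as
$R\to\infty$, because $|q^\pm(v,w)|\le L|v-w|$ and
$\sum_j\E\int_0^t|v_j-w_j|^2ds<\infty$. This proves the contraction. For the other
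assertions take $v=u_h$ and either $w=0$ or $w(t,x)=v(t,x+h)$. In the latter case
$\|v-w\|_1=h\TV(v)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

In the next two lemmas $h>0$, $\ell\ge0$, $v=u_h$, and $u$ is any $\ell$-solution
with datum $u^0$. Under integral signs, $u$ and $u^0$ are evaluated at $x$, while
$v$ and $A_hv$ are evaluated at $y$. We write $(\beta\otimes g)(a,b)=\beta(a)g(b)$.

\begin{lem}[Product Inequality]\label{lem:product}
Let $\beta$ be a convex entropy with bounded derivative, let
$g,\phi\in C_c^\infty(\R)$ be nonnegative, and fix $y\in\R$. For a.e.\
$t\in(0,T)$,
\begin{multline}\label{eq:product}
\E\int_\R\beta(u(t))\,g(v(t))\,\phi\,dx\le\E\int_\R\beta(u^0)\,g(v(0))\,\phi\,dx\\
+\E\int_0^t\!\int_\R\Big(\sum_\pm\zeta^\pm(u)g(v)D_\ell^\pm\phi
-\beta(u)g'(v)(A_hv)\,\phi+\G(\beta\otimes g)(u,v)\,\phi\Big)dx\,ds.
\end{multline}
\end{lem}

\begin{proof}
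Define the real-valued processes
\[
X(t)=\int_\R\beta(u(t))\phi\,dx,\qquad Y(t)=g(v(t,y)),\qquad
Z(t)=\int_\R\beta(u^0)\phi\,dx+\int_0^t\mu\,ds+\mathcal M_t[\phi],
\]
where $\mu=\int_\R\big(\sum_\pm\zeta^\pm(u)D_\ell^\pm\phi+\G\beta(u)\phi\big)dx$.
We have $|X|+|\mu|\le C(1+\|u\|_2)$, and so $\E\sup_t|Z(t)|^2<\infty$. The process
$Y$ is a bounded nonnegative It\^o--L\'evy process with bounded drift
$\nu=\G g(v)-g'(v)A_hv$.

Take $\psi=\theta(t)\phi(x)$ in \eqref{eq:lsol}, with $0\le\theta\in C_c^1([0,T))$.
Since $\theta(0)Z(0)+\int_0^T\theta\,dZ=-\int_0^T\theta'Z\,dt$, we get
\[
\int_0^T\theta'\,(Z-X)\,dt\le0\quad\text{a.s.}
\]
By separability, one null set serves for all $\theta$. Outside it, the
distributional derivative of $Z-X$ is nonnegative. The choice
$\theta(t)=\int_t^T\vartheta\,ds$, with $0\le\vartheta\in C_c((0,T))$, shows that
$Z-X$ itself is nonnegative. Thus $Z-X$ agrees for a.e.\ $t$ with the nonnegative,
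nondecreasing, right-continuous process
\[
\Lambda(t)=\lim_{r\downarrow0}\frac1r\int_t^{t+r}(Z-X)\,ds,\qquad0\le t<T.
\]
It is adapted, because the filtration is complete and right-continuous. Also
$\Lambda(t)\le(T-t)^{-1}\int_t^T(Z-X)\,ds$, so $\Lambda(t)\in L^2(\Omega)$.

Integration by parts for a semimartingale and an adapted process of finite
variation \cite[Proposition~I.4.49]{JS} reads
\[
\Lambda(t)Y(t)=\Lambda(0)Y(0)+\int_{(0,t]}Y(s)\,d\Lambda(s)
+\int_0^t\Lambda(s-)\,dY(s).
\]
Common jumps are accounted for by the use of $Y(s)$ in place of $Y(s-)$. The first
two terms on the right are nonnegative. The martingale part of the third has mean
zero, since $0\le\Lambda(s-)\le\Lambda(t)\in L^2(\Omega)$. Therefore
\begin{equation}\label{eq:LY}
\E[\Lambda(t)Y(t)]\ge\E\int_0^t\Lambda\nu\,ds.
\end{equation}
On the other hand, the It\^o--L\'evy product rule gives
\begin{equation}\label{eq:ZY}
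\E[Z(t)Y(t)]=\E[Z(0)Y(0)]
+\E\int_0^t\Big(\mu Y+Z\nu+\int_\R\Gamma(u,v)\phi\,dx\Big)ds,
\end{equation}
where the covariation is described by
\[
\Gamma(a,b)=\sigma(a)\sigma(b)\beta'(a)g'(b)
+\int_{|z|>0}\big(\beta(a+\eta(a;z))-\beta(a)\big)
\big(g(b+\eta(b;z))-g(b)\big)\,m(dz).
\]
Subtract \eqref{eq:LY} from \eqref{eq:ZY}. By Fubini's theorem, for a.e.\ $t$ we
have $Z(t)-\Lambda(t)=X(t)$ a.s. Since
\[
\G(\beta\otimes g)(a,b)=g(b)\,\G\beta(a)+\beta(a)\,\G g(b)+\Gamma(a,b),
\]
the result is \eqref{eq:product}.
\end{proof}

\begin{lem}[Comparison Estimate]\label{lem:compare}
For a.e.\ $t\in(0,T)$,
\[
\E\|u(t)-u_h(t)\|_1\le\E\|u^0-u_h(0)\|_1+3\sqrt{LT(h+\ell)}\;\E\TV(u_0).
\]
\end{lem}

\begin{proof}
All limits below are taken along sequences, so only countably many null sets of
times are discarded.

\smallskip
\emph{Step 1: Doubling in space.}
Let $0\le\Phi\in C_c^\infty(\R^2)$. For $k,y\in\R$, apply Lemma~\ref{lem:product}
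with
\[
\beta=\gamma_\eps(\cdot-k),\quad g=J_\eps(\cdot-k),\quad\phi=\Phi(\cdot,y),\quad
\zeta^\pm(a)=\zeta_k^\pm(a):=\int_k^a\gamma_\eps'(r-k)(f^\pm)'(r)\,dr.
\]
Each term of \eqref{eq:product} is jointly measurable in $(t,k,y)$. Since $v$ is
bounded, each term is also bounded and vanishes for $(k,y)$ outside a compact set.
By Fubini's theorem, for a.e.\ $t$ the inequality holds for a.e.\ $(k,y)$ and may
be integrated in these variables. Now
\[
\int_\R\gamma_\eps(a-k)J_\eps(b-k)\,dk=B_\eps(a,b),
\]
and both $\partial_b$ and $\G$ commute with this integral. Using \eqref{eq:noise},
we obtain
\begin{multline*}
\E\iint B_\eps(u(t),v(t))\,\Phi\,dx\,dy\le\E\iint B_\eps(u^0,v(0))\,\Phi\,dx\,dy\\
+\E\int_0^t\!\iint\Big(\sum_\pm Q_\eps^\pm(u,v)D_{\ell,x}^\pm\Phi
-\beta_\eps'(v-u)(A_hv)\,\Phi+C\eps\,\Phi\Big)dx\,dy\,ds.
\end{multline*}
Here $Q_\eps^\pm(a,b)=\int\zeta_k^\pm(a)J_\eps(b-k)\,dk$, and the second subscript
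of $D$ names the variable on which it acts. The function $\gamma_\eps'-\sgn$ is
bounded by $1$ and vanishes outside $[-\eps,\eps]$. Hence
$|\zeta_k^\pm(a)-q^\pm(a,k)|\le L\eps$, and so $|Q_\eps^\pm-q^\pm|\le2L\eps$.

Let $\eps\to0$ by dominated convergence. Then apply \eqref{eq:kato} with $w$ equal
to the constant $u(s,x)$, and sum by parts in $y$. For a.e.\ $t$, this gives
\begin{equation}\label{eq:doubled}
\E\iint|u(t)-v(t)|\,\Phi\,dx\,dy\le\E\iint|u^0-v(0)|\,\Phi\,dx\,dy
+\E\int_0^t(\mathcal I^++\mathcal I^-)\,ds,
\end{equation}
where
\[
\mathcal I^\pm=\iint q^\pm(u,v)\,\big(D_{\ell,x}^\pm+D_{h,y}^\pm\big)\Phi\,dx\,dy.
\]

\smallskip
\emph{Step 2: The flux terms.}
This step is deterministic, with $\omega$ and $s$ fixed. For $\delta>0$, choose a
smooth probability density $\rho$ supported in $[-\delta,\delta]$ with
$\|\rho'\|_1\le2/\delta$. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and
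$\chi(0)=1$. Put $\chi_R=\chi(\cdot/R)$ and $\Phi(x,y)=\chi_R(x)\rho(x-y)$. Since
$D_\ell^\pm\rho(r)=\int_0^1\rho'(r\pm\tau\ell)\,d\tau$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\big(D_{\ell,x}^\pm+D_{h,y}^\pm\big)\Phi
=\chi_R(x)\,K_\pm'(x-y)+(D_\ell^\pm\chi_R)(x)\,\rho(x\pm\ell-y),
\end{equation}
where
\[
K_\pm(r)=\int_0^1\big(\rho(r\pm\tau\ell)-\rho(r\mp\tau h)\big)\,d\tau,\qquad
\|K_\pm\|_1\le\frac{h+\ell}2\,\|\rho'\|_1\le\frac{h+\ell}\delta.
\]
For the first term of \eqref{eq:leibniz}, integrate in $y$ cell by cell. For every
$a\in\R$,
\begin{align*}
\int_\R q^\pm(a,v(y))\,K_\pm'(x-y)\,dy
&=\sum_j\big(q^\pm(a,v_{j+1})-q^\pm(a,v_j)\big)K_\pm(x-x_{j+1/2})\\
&\le\sum_j|f^\pm(v_{j+1})-f^\pm(v_j)|\,|K_\pm(x-x_{j+1/2})|.
\end{align*}
The bound does not involve $a$, so it applies with $a=u(s,x)$ and no regularity of
$u$ is needed. For the second term of \eqref{eq:leibniz}, use
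$|q^\pm(u,v)|\le L(|u|+|v|)$, the Cauchy--Schwarz inequality, and
$\|D_\ell^\pm\chi_R\|_2\le\|\chi_R'\|_2=R^{-1/2}\|\chi'\|_2$. In view of
\eqref{eq:lip}, we find
\[
\mathcal I^++\mathcal I^-\le\frac{L(h+\ell)}\delta\,\TV(v)
+\frac C{\sqrt R}\big(\|u\|_2+\|v\|_2\big).
\]

\smallskip
\emph{Step 3: Conclusion.}
Let $V=\E\TV(u_0)$. Insert the last bound in \eqref{eq:doubled} and let
$R\to\infty$. By Fatou's lemma and Lemma~\ref{lem:bv},
\[
\E\iint|u(t,x)-v(t,y)|\rho(x-y)\,dx\,dy
\le\E\iint|u^0(x)-v(0,y)|\rho(x-y)\,dx\,dy+\frac{LT(h+\ell)}\delta V.
\]
At every time, $\iint|v(x)-v(y)|\rho(x-y)\,dx\,dy\le\delta\TV(v)$. Replacing
$v(\cdot,y)$ by $v(\cdot,x)$ on both sides, we therefore get
\[
\E\|u(t)-v(t)\|_1\le\E\|u^0-v(0)\|_1+\Big(2\delta+\frac{LT(h+\ell)}\delta\Big)V.
\]
Take $\delta=\sqrt{LT(h+\ell)}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Lemma~\ref{lem:compare} with $\ell=0$, together with \eqref{eq:init}, shows that
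every entropy solution satisfies \eqref{eq:rate}. Any two entropy solutions are
thus within $C\sqrt h$ of each other in $L^1(\Omega\times\Pi_T)$ for every $h>0$,
so they coincide. An entropy solution satisfying \eqref{eq:bounds} is constructed
in the Appendix, from Lemma~\ref{lem:compare} with $\ell>0$.
\end{proof}

\begin{rem}\label{rem:data}
The scheme may be started from any $\F_0$-measurable grid function $w(0)$ with
$\E\|w(0)-u_0\|_1\le C\sqrt h$. Apply Lemma~\ref{lem:bv} on each event of a
countable $\F_0$-partition on which both data are bounded in $L^2(\R)$, and sum.
This gives $\E\|w(t)-u_h(t)\|_1\le C\sqrt h$, so $w$ converges at the same rate.
\end{rem}

\section{Appendix: Existence of the Entropy Solution}

We still assume \eqref{eq:reduction}. By Lemma~\ref{lem:entropy}, $u_\ell$ is an
$\ell$-solution for each $\ell>0$. Hence Lemma~\ref{lem:compare} and
\eqref{eq:init} give
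\[
\E\int_0^T\|u_\ell(t)-u_h(t)\|_1\,dt\le C\sqrt{h+\ell}\qquad(h,\ell>0).
\]
For $h_i=4^{-i}$, the distances between consecutive terms are summable. Thus
$u_{h_i}$ converges a.e.\ in $\Omega\times\Pi_T$, and also in $L^1(\R)$ for a.e.\
$(\omega,t)$. Using the predictable modifications, define $u=\lim_iu_{h_i}$ where
the limit exists and $u=0$ elsewhere. Then $|u|\le\bar M$ a.s., and
$|u|\le\liminf_i|u_{h_i}|$ everywhere. The bounds \eqref{eq:bounds} follow from
Lemmas~\ref{lem:entropy} and~\ref{lem:bv}, Fatou's lemma and the lower
semicontinuity of $\TV$ in $L^1(\R)$. After setting $u(t)=0$ on the predictable
null set where $\|u(t)\|_2=\infty$, we have a predictable $L^2(\R)$-valued process.

Fix $\beta$ and $\psi$, write \eqref{eq:lsol} for $u_{h_i}$ with $\ell=h_i$, and
let $i\to\infty$. All the $u_{h_i}$ are bounded by $\bar M$, and the integrands
are supported in one compact subset of $[0,T]\times\R$. The functions $\beta$,
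$\zeta^\pm$ and $\G\beta$ are continuous, $D_{h_i}^\pm\psi\to\partial_x\psi$
uniformly, and $u_{h_i}(0)\to u_0$ by \eqref{eq:init}. So the Lebesgue integrals
converge in $L^1(\Omega)$. The two stochastic integrands converge a.e.\ and are
bounded by $C\psi$ and $C(1\wedge|z|)\psi$ respectively. By the It\^o isometry and
dominated convergence, the stochastic integrals converge in $L^2(\Omega)$.

Therefore $u$ satisfies \eqref{eq:lsol} with $\ell=0$ and $u^0=u_0$, which means
that it is an entropy solution of \eqref{eq:spde}. \qed

\end{document}
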